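\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\DeclareMathOperator\Real{Re}
\DeclareMathOperator\Imag{Im}
\DeclareMathOperator\rank{rank}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[Links that are whole nodal sets]{The links that are the whole nodal set of an eigenfunction of the harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which links in $\RR^3$ are, up to an odd diffeomorphism, the whole nodal set of a complex-valued eigenfunction of the harmonic oscillator with nondegenerate zeros. They are the links that are invariant under $x\mapsto-x$ and have no invariant component. In particular, any link can be realized with no other zeros than the mirror copy forced by parity. If the link has $n$ crossings and components, an energy of order $\sqrt n$ is enough, and this is optimal up to a factor $\sqrt{\log n}$.
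\end{abstract}
\maketitle

\section{Introduction}

Berry~\cite{Be01} found states of the hydrogen atom whose nodal set $\psi^{-1}(0)$ contains a trefoil knot or a Hopf link. He asked whether bound states, those of the harmonic oscillator in particular, can display more general knotting and linking. Enciso, Hartley and Peralta-Salas~\cite{EHP} proved that they can: up to a diffeomorphism, every link is a structurally stable union of components of the nodal set of some eigenfunction of the oscillator. Their proof rests on a Runge-type approximation, which says nothing about the remaining nodal lines and gives no bound for the energy. This leaves two questions. Which links can be the \emph{whole} nodal set? And how much energy does a given link require?

The $L^2$ solutions of
\[
-\Delta\psi+|x|^2\psi=\lambda\psi
\]
in $\RR^3$ have $\lambda=2N+3$ and $\psi=P\,e^{-|x|^2/2}$, where $P$ is a polynomial of degree $N$ with $P(-x)=(-1)^NP(x)$. We call $N$ the \emph{degree} of $\psi$. Nodal sets are thus \emph{symmetric}, that is, invariant under $x\mapsto -x$, and it is natural to classify them up to \emph{odd} diffeomorphisms, $\Phi(-x)=-\Phi(x)$. A nodal set, or one of its components, is \emph{regular} if
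\[
\rank(\nabla\Real\psi,\nabla\Imag\psi)=2
\]
at each of its points. This is the condition that gives structural stability in~\cite{EHP}. Links will always be compact and nonempty.

Our first result answers the first question.

\begin{theorem}\label{T.main}
For a link $L$ in $\RR^3$, the following are equivalent:
\begin{enumerate}
\item There are an eigenfunction $\psi$ of the harmonic oscillator with regular nodal set and an odd diffeomorphism $\Phi$ of $\RR^3$ such that $\psi^{-1}(0)=\Phi(L)$.
\item $L=-L$, and no component $K$ of $L$ satisfies $K=-K$.
\end{enumerate}
In this case there is such a $\psi$ of every large enough even degree, and none of odd degree.
\end{theorem}

So neither a knot nor the Borromean rings can be a whole regular nodal set. On the other hand, any link in the upper half-space can be realized together with its antipodal image and nothing else. For these links we can estimate the energy.

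\begin{theorem}\label{T.energy}
There are absolute constants $C,c>0$ with the following properties.
\begin{enumerate}
\item Let $L\subset\{x_3>0\}$ be a link with a diagram in which the number of crossings plus the number of components is at most $n$. For every even $N\geq C\sqrt n$ there are an eigenfunction $\psi$ of degree $N$ with regular nodal set and an odd diffeomorphism $\Phi$ such that
\[
\psi^{-1}(0)=\Phi(L)\cup-\Phi(L)\,.
\]
\item For every large $n$ there is a knot with $n$ crossings whose type does not occur among the regular nodal components of the eigenfunctions of degree $N\leq c\sqrt{n/\log n}$.
\end{enumerate}
\end{theorem}

Hence the exponent $1/2$ is sharp, even if one tolerates additional nodal lines. We have not been able to remove the factor $\sqrt{\log n}$ between the two bounds.

The result of~\cite{EHP} has been extended to the Coulomb potential~\cite{Coulomb} and to the sphere and the torus~\cite{EPT}, again for a part of the nodal set and without a bound for the quantum numbers. Taylor and Dennis~\cite{TD} observed numerically that knots are frequent in random eigenfunctions of the oscillator at fairly low energy, and they discussed the constraints that come from parity. For polynomials that are not required to be eigenfunctions of the oscillator, Bode and Dennis~\cite{BD} realize any link as a zero set, with a bound for the degree in terms of braid data. The closest analog of Theorem~\ref{T.main} is two-dimensional: it is the description of the nonsingular nodal sets of spherical harmonics by Eremenko, Jakobson and Nadirashvili~\cite{EJN}.

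The proof uses no high-energy asymptotics. Writing $w:=x_1+ix_2$, we take $P=u+iv$ with $v$ a small perturbation of $\Imag w^N$, whose zero set is an open book with $2N$ pages. We construct $u$ so that its zero set is compact, crosses the binding $N$ times and has a known trace on each page. Near the points where it crosses the binding, the perturbation reconnects the pages according to noncrossing matchings, which we can prescribe with considerable freedom. This last device is taken from~\cite{EJN}, where it is used at the poles of the sphere. It reduces the problem to a topological one, which we solve by folding a Seifert surface into the resulting pattern. The pattern is a relative of arc presentations~\cite{Cr95}, braided surfaces~\cite{Ru83} and Lyon's universal surfaces~\cite{Ly80}. The bound $\sqrt n$ comes from the planar separator theorem~\cite{LT79}.

In Section~\ref{S.main} we derive Theorem~\ref{T.main} and the first part of Theorem~\ref{T.energy} from four lemmas, which are proved in Sections~\ref{S.analysis}--\ref{S.seifert}. The lower bound is established in Section~\ref{S.lower}.

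\section{Proof of Theorems~\ref{T.main} and~\ref{T.energy}(i)}\label{S.main}

We write $x=(w,z)\in\CC\times\RR$ and $w=\rho e^{i\phi}$. Corners of curves and surfaces are tacitly rounded. A \emph{symmetric isotopy} is an isotopy through symmetric links. It is induced by a family of odd diffeomorphisms of $\RR^3$, as one sees by replacing a vector field $X$ that generates it by $\frac12(X(x)-X(-x))$.

Let us first describe the links that we can produce directly. Fix an even integer $k\geq2$ and an integer $\ell\geq1$. The half-planes $\Pi_p:=\{\phi=\pi p/k\}$, $p\in\ZZ/2k$, are the \emph{pages}. The pairs $\{\Pi_{2s-1},\Pi_{2s}\}$ are the \emph{slots}, and the pairs $\{\Pi_{2j},\Pi_{2j+1}\}$ are the \emph{wings}. The cylinder $\{\rho=1\}$ is the \emph{wall}, and the disks $\{\rho\leq1,\ z=i-\ell-\frac12\}$, $1\leq i\leq2\ell$, are the \emph{floors}. The rim of each floor meets the pages at $2k$ points. A \emph{tower of size $(k,\ell)$} consists of the following data:
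\begin{itemize}
\item[(a)] A type, A or B, for each page. Opposite pages must have the same type, and the two pages of a slot must have different types.
\item[(b)] On each floor, a matching of the $2k$ points by $k$ disjoint chords. The union of all the chords must be symmetric.
\end{itemize}
The \emph{link of the tower} is the union of the chords and of the following arcs. In a page of type A we take the vertical segments of the wall from floor $2i-1$ to floor $2i$, for $1\leq i\leq\ell$. In a page of type B we take those from floor $2i$ to floor $2i+1$, for $1\leq i<\ell$, and the semicircle outside the wall that joins floors $1$ and $2\ell$.

The $2k$ points cut the rim of a floor into $k$ slot arcs and $k$ wing arcs. A matching is equivalent to a noncrossing partition of the slot arcs, and also to a noncrossing partition of the wing arcs. In either case the chords are the straight sides of the convex hulls of the blocks.

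All the analysis is contained in the following lemma, proved in Section~\ref{S.analysis}.

\begin{lemma}\label{L.analysis}
Given a tower of size $(k,\ell)$ and an even integer $N\geq k+2\ell$, there is an eigenfunction of degree $N$ whose nodal set is regular and symmetrically isotopic to the link of the tower.
\end{lemma}

To see which links come from towers, slit the solid cylinder $\{\rho\leq1\}$ along a vertical line of the wall. We identify the result, preserving heights, with a half-space $\{(\theta,y,z):y\geq0\}$ bounded by the wall. Diagrams are drawn in the $(\theta,z)$-plane, and ``in front'' means with larger $y$.

Take a diagram, with over- and undercrossings, of a finite graph in a horizontal strip, where some edges may end on the top or bottom line. Thickening it parallel to the plane of the diagram we obtain a surface, which we call a \emph{flat tangle}. It meets the top and the bottom in intervals of the wall, its \emph{ends}. Flat tangles are considered up to isotopies that keep the ends on their lines, and they are multiplied by stacking.

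A flat tangle is \emph{planar} if it has no crossings and each component is a disk containing an end. It is then determined by a noncrossing partition of its ends. A \emph{slab} is the superposition of two planar tangles, one in front of the other. It has \emph{width} at most $m$ if it has at most $m$ top ends and at most $m$ bottom ends. By putting the diagram in general position with respect to the height, one sees that every flat tangle is a product of slabs.

Let $T$ be a nonempty flat tangle with no top ends and an even number of bottom ends. Place it in the upper half of the solid cylinder, with its ends forming a symmetric subset of the circle $\{\rho=1,\ z=0\}$. Then $T\cup-T$ is a surface, and we call its boundary the \emph{double} of $T$. This link is well defined up to symmetric isotopy.

\begin{lemma}\label{L.tower}
If such a tangle $T$ is a product of $t$ slabs of width at most $m$, its double is symmetrically isotopic to the link of a tower of size $(16m,6t+2)$.
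\end{lemma}

The next lemma is a variant of Seifert's algorithm, and the last one is the source of the exponent $1/2$.

\begin{lemma}\label{L.seifert}
Consider an oriented link diagram in the half-plane $\{z\geq0\}$ that meets the line $\{z=0\}$ in $a\geq0$ segments, each of which has the half-plane on its left. Then the link is isotopic in $\{z\geq0\}$, keeping the segments fixed, to the boundary of a flat tangle whose ends are these segments. If $a=0$ and the number of crossings plus the number of components is $n$, the tangle has a diagram with at most $7n$ vertices and crossings, and its vertices have degree at most $3$.
\end{lemma}

\begin{lemma}\label{L.compress}
Suppose that a flat tangle without ends has a diagram with at most $r$ vertices and crossings, and that its vertices have degree at most $3$. Then its boundary is isotopic to the boundary of a product of at most $C\sqrt r$ slabs of width at most $C\sqrt r$, where $C$ is an absolute constant.
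\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T.main}]
Assume (i). Since $\Phi$ is odd, we may suppose that $L=\psi^{-1}(0)$, and then $L=-L$. Write $\psi=(u+iv)e^{-|x|^2/2}$ with $u,v$ real. If the degree were odd, $\psi$ would vanish somewhere on every sphere centered at the origin, by the Borsuk--Ulam theorem, and $L$ would be unbounded. Hence $u$ and $v$ are even. Their gradients vanish at the origin, so $0\notin L$ by regularity. The field $\nabla u\times\nabla v$ orients $L$ and is even, so the map $x\mapsto-x$ reverses the orientation of $L$. On an invariant component this map would therefore have a fixed point, contradicting $0\notin L$. This proves (ii).

Now assume (ii). Then $0\notin L$, and we can orient $L$ so that $x\mapsto-x$ reverses the orientation. After a rotation, $L$ is transverse to the plane $\{z=0\}$. It crosses this plane $a$ times upwards and $a$ times downwards, for some $a\geq0$. The direction of crossing is the same at antipodal points, so $a$ is even.

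The surface $(\CC\setminus\{0\})/\pm$ is connected. Hence an odd isotopy of $\CC$, applied at all heights, takes the crossing points to $2a$ equally spaced points of the unit circle, with alternating directions. Deform $L\cap\{z\geq0\}$ into the solid cylinder and join the first of its endpoints to the second, the third to the fourth, and so on, along the circle. Since $a$ is even, these $a$ segments form a symmetric set. Reversing all the orientations if necessary, we can apply Lemma~\ref{L.seifert}. Any isotopy of the upper half of $L$ that fixes the endpoints extends to a symmetric isotopy of $L$. Therefore $L$ is symmetrically isotopic to the double of a flat tangle. This tangle is a product of slabs, so Lemmas~\ref{L.tower} and~\ref{L.analysis} give (i) for all large even $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.energy}(i)]
By Lemmas~\ref{L.seifert} and~\ref{L.compress}, $L$ is isotopic in $\{z>0\}$ to the boundary of a product $T$ of $t$ slabs of width at most $m$, where $T$ has no ends and $t,m\leq C\sqrt n$. The double of $T$ is symmetrically isotopic to $L\cup-L$. By Lemmas~\ref{L.tower} and~\ref{L.analysis}, it is realized in every even degree $N\geq16m+12t+4$.
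\end{proof}

\begin{remark}
In our construction the top-degree part of $\Real P$ is positive away from the origin. Hence all the eigenfunctions of the same energy that are close to $\psi$ have their zeros in a fixed ball. By Thom's isotopy theorem~\cite[Theorem 20.2]{AR}, their whole nodal sets are isotopic to that of $\psi$. In particular, each of the links in Theorem~\ref{T.main} is the whole nodal set of a Gaussian random eigenfunction of large even degree with positive probability.
\end{remark}

\section{Proof of Lemma~\ref{L.analysis}}\label{S.analysis}

Let $\cE_N$ be the space of polynomials $P$ such that $Pe^{-|x|^2/2}$ is an eigenfunction of degree $N$, together with $0$. It is closed under complex conjugation. Its elements are the polynomials $e^{-\Delta/4}F$ with $F$ homogeneous of degree $N$, and $F$ is the top-degree part of $e^{-\Delta/4}F$.

In terms of Laguerre and Hermite polynomials, $\cE_N$ contains $w^mL_a^m(\rho^2)H_b(z)$ whenever $m+2a+b=N$, and $L_a^m(0)\neq0$. Consequently, for any complex polynomial $g$ of degree at most $N-m$ and with the parity of $N-m$, there is a polynomial $G$ such that
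\begin{equation}\label{axis}
w^m\,G(\rho^2,z)\in\cE_N\,,\qquad G(0,z)=g(z)\,.
\end{equation}

We begin with the real part of the eigenfunction.

\begin{lemma}\label{L.u}
Let $N\geq4$ be even, and assign types to the $2N$ pages $\{\phi=\pi p/N\}$ as in (a). There is a real $u\in\cE_N$, whose top-degree part is positive away from the origin, such that:
\begin{enumerate}
\item On the $z$-axis, $u$ has $N$ simple zeros $z_1<\dots<z_N$.
\item Zero is a regular value of the restriction of $u$ to each page, and the zero set in the page consists of $N/2$ arcs. In type A they join $z_{2i-1}$ to $z_{2i}$. In type B they join $z_{2i}$ to $z_{2i+1}$, and $z_1$ to $z_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The monic Hermite polynomial $h(z):=e^{-\Delta/4}z^N$ has $N$ simple real zeros, and one critical point between any two consecutive ones. Let $\mu$ and $\mu'$ be the least and the greatest absolute values of its critical values. Note that $\mu>0$.

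The pages of type B make up $N/2$ planes. Let $F_0(x_1,x_2)$ be the product of the squares of $N/2$ real linear forms that define these planes. Set
\[
f_0:=e^{-\Delta/4}F_0\,,\quad f_1:=e^{-\Delta/4}\rho^N\,,\quad f:=-\delta(f_0+\eta f_1)\,,\quad u:=h(z)-f(x_1,x_2)\,,
\]
with $\delta,\eta\in(0,1)$ to be chosen. The top-degree part of $u$ is $z^N+\delta F_0+\delta\eta\rho^N$, which is positive away from the origin.

On a given page, $f_0$ and $f_1$ are polynomials in $\rho$. In type A, the leading term of $f_0$ is a positive multiple of $\rho^N$. In type B we have $F_0=0$ and $\Delta F_0>0$, so it is a negative multiple of $\rho^{N-2}$. Hence there is some $R$ such that the following holds for $\rho\geq R$: $f_1'>0$; $f_0'>0$ in type A; and $-f_0'/f_1'$ decreases strictly to $0$ in type B.

Choose $\delta$ so small that $|f|<\mu$ for $\rho\leq R$, whatever the value of $\eta$. In type B, $-\delta f_0\to+\infty$ as $\rho\to\infty$. We can therefore choose $\eta$ so small that $f$ exceeds $\mu'$ somewhere on each page of type B. Since
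\[
f'=\delta f_1'\,(-f_0'/f_1'-\eta)\,,
\]
the behavior of $f$ on $[R,\infty)$ is as follows. In type A it decreases to $-\infty$. In type B it increases to a maximum larger than $\mu'$ and then decreases to $-\infty$, and it has no other critical point.

Thus no critical value of $f$ on a page is a critical value of $h$, and the curve $h(z)=f(\rho)$ is regular. Over $[0,R]$ it consists of $N$ disjoint graphs, which proves (i). In type A, the graphs number $2i-1$ and $2i$ merge when $f$ reaches the minimum of $h$ between them. In type B, the graphs number $2i$ and $2i+1$ merge while $f$ increases, and only the first and the last remain. In the region where $f$ decreases from its maximum, the curve is the graph $\rho=f^{-1}(h(z))$ over the interval $\{h\leq\max f\}$. This single arc joins the two remaining graphs.
\end{proof}

Let us call a polynomial $q(w)$ of degree $d$ \emph{generic} if $0$ is a regular value of $\Imag q$. By the maximum principle, the set $\{\Imag q=0\}$ then consists of $d$ disjoint arcs. They define a noncrossing matching of its $2d$ asymptotic directions, the \emph{matching of $q$}. Every noncrossing matching arises from a generic polynomial, by~\cite[Theorem 1.3]{EJN} or~\cite{MSS}. The leading coefficient can be prescribed too, by means of the transformations $q\mapsto\pm q(\alpha w)$ and $q\mapsto\overline{q(\bar w)}$. The following observation is essentially in~\cite[Section 1]{EJN}.

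\begin{lemma}\label{L.local}
Let $a_0,\dots,a_d$ be smooth complex-valued functions near $0\in\CC$. Suppose that $a_d(0)\neq0$ and that $q(w):=\sum_ma_m(0)w^m$ is generic, and set
\[
V_\ep:=\Imag\sum_{m=0}^d\ep^{d-m}a_m(w)\,w^m\,.
\]
For each small $r>0$ and all small enough $\ep>0$, zero is a regular value of $V_\ep$ in $\{|w|\leq r\}$. The zero set there consists of $d$ arcs. Their endpoints are close to those of the $2d$ branches of $\{V_0=0\}$ and are joined according to the matching of $q$.
\end{lemma}

\begin{proof}
For $M\ep\leq|w|\leq r$ with $M\geq1$, the sum equals $a_d(0)w^d(1+E)$, where
\[
|E|+|\pd_\phi E|\leq C(r+M^{-1})
\]
and $C$ does not depend on $\ep$, $r$ or $M$. If $M$ is large and $r$ is small, the argument of the sum has positive derivative in $\phi$. The zero set in this annulus then consists of $2d$ regular curves that cross each circle once. In the remaining disk we use that $\ep^{-d}V_\ep(\ep w)\to\Imag q(w)$ in $C^1(\{|w|\leq M\})$.
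\end{proof}

We say that a complex polynomial $p(w,z)$ is \emph{admissible} if it has total degree $N$, the coefficient of $w^N$ is $1$, and $p(-w,-z)=p(w,z)$.

\begin{lemma}\label{L.glue}
Let $u$ be as in Lemma~\ref{L.u}, and let $p$ be an admissible polynomial such that $p(\cdot,z_i)$ is generic for every $i$. Consider the tower of size $(N,N/2)$ that has the given types and carries the matching of $p(\cdot,z_i)$ on floor $i$. There is a real $v\in\cE_N$ such that the zero set of $u+iv$ is regular and symmetrically isotopic to the link of this tower.
\end{lemma}

\begin{proof}
Write $p=\sum_{m=0}^Ng_m(z)w^m$. Let $G_m$ correspond to $g_m$ as in~\eqref{axis}, with $G_N=1$, and put
\[
v_\ep:=\Imag\sum_{m=0}^N\ep^{N-m}w^mG_m(\rho^2,z)\in\cE_N\,.
\]
The set $\Sigma:=\{u=0\}$ is compact. For small $r$, its part in $\{\rho\leq r\}$ consists of $N$ smooth graphs $z=\zeta_i(w)$ with $\zeta_i(0)=z_i$. On the $i$th graph we apply Lemma~\ref{L.local} with $a_m(w)=G_m(|w|^2,\zeta_i(w))$. For small $\ep$, we find that $v_\ep$ vanishes there regularly, along $N$ arcs with the matching of $p(\cdot,z_i)$.

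On compact sets, $v_\ep\to\Imag w^N$ in $C^1$. By Lemma~\ref{L.u}, the map $(u,\Imag w^N)$ has rank~$2$ at its zeros in $\{\rho\geq r\}$, and these zeros form the arcs described in that lemma, slightly shortened. As $\Sigma$ is compact, the zero set of $u+iv_\ep$ in $\{\rho\geq r\}$ is regular and is a small deformation of these arcs.

Finally, a system of disjoint arcs in a disk or a half-plane is determined up to isotopy by the way it matches its endpoints. So we can flatten the graphs, rescale, and bring all the arcs into the standard position of the tower. The antipodal map preserves no floor and no page, so this can be done symmetrically.
\end{proof}

We cannot expect to prescribe all the matchings in Lemma~\ref{L.glue}, because the coefficients of the highest powers of $w$ in $p$ have very low degree in $z$. We will use only $k$ of the $N$ slots, and arrange that the others do not affect the link type.

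Fix the tower of Lemma~\ref{L.analysis}, set $\nu:=(N-k)/2\geq\ell$, and consider the real, even, monic polynomial
\[
Q(w):=N\int_0^w s^{k-1}\prod_{j=1}^\nu(s^2-j^2)\,ds\,.
\]
Its critical points are real and the set $\{\Imag Q=0\}$ contains no cycles. This set therefore consists of the real axis and of disjoint branches that go from the axis to infinity: $2k-2$ from the origin, and two from each of the points $\pm1,\dots,\pm\nu$. The set $\{\Imag Q<0\}$ has $N$ components, one asymptotic to each of the $N$ slots.

Exactly $k$ of these components touch the origin. We call their slots \emph{active}, and the others \emph{idle}. For $0\leq j\leq\nu$, let $\Omega_j$ be the component adjacent to the interval $(j,j+1)$. Then $\Omega_0$ is active, the idle components are $\pm\Omega_1,\dots,\pm\Omega_\nu$, and $\Omega_{j-1}$ and $\Omega_j$ meet at the saddle point $j$.

Identify the active slots, in their cyclic order, with the slots of the given tower, and give their pages the corresponding types. Choose types for the other pages in any way consistent with (a). Let $u$ and $z_1,\dots,z_N$ be given by Lemma~\ref{L.u}, and fix $z_*\in(z_{N-1},z_N)$. Note that $z_{N+1-i}=-z_i$.

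By interpolation, there are real polynomials $R_1(w)$ and $R_2(w)$, divisible by $w^k$ and of degree less than $N$, such that $R_1$ is even, $R_2$ is odd, and
\[
R_1(j)=1\,,\qquad R_2(j)=1/z_*\qquad(1\leq j\leq\nu)\,.
\]
For small $\tau>0$, consider the admissible polynomial
\[
p_1(w,z):=Q(w)+i\tau\big(R_1(w)-zR_2(w)\big)\,.
\]
At the origin, $p_1=\kappa w^k+O(w^{k+1})$, with $\kappa\neq0$ independent of $z$. The critical value of $p_1(\cdot,z_i)$ at the critical point near $\pm j$ has imaginary part
\[
\tau(1\mp z_i/z_*)+O(\tau^2)\,.
\]
This is negative for the points $+j$ if $i=N$ and for the points $-j$ if $i=1$. It is positive in all other cases. The two negative regions that meet at a saddle are joined in the former case and separated in the latter. Away from the critical points, the zero set of the imaginary part is only slightly deformed, also near infinity, where $w^N$ dominates.

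It remains to resolve the singularity at the origin. The $k$ negative sectors of $\Imag(\kappa w^k)$ correspond to the active slots. For each $i>N-\ell$, choose a generic polynomial
\[
q_i=\kappa w^k+\sum_{m<k}b_{im}w^m
\]
with the matching that the given tower has on floor $i-N+2\ell$. For $1\leq m<k$, let $\gamma_m(z)$ be a polynomial of degree at most $2\ell-1$, with the parity of $m$, that takes the values $b_{im}$ at these $\ell$ positive points $z_i$. Let $\gamma_0$ be an even polynomial of degree at most $N-2$ that takes the values $b_{i0}$ at the same points, and the value $\sqrt{-1}\,\Lambda$ at the other positive points $z_i$. At the latter points, if $\Lambda>0$ is large, the polynomial $\kappa w^k+\sum_{m<k}\gamma_m(z_i)w^m$ is generic and keeps its $k$ negative sectors separated. Indeed, after rescaling it is close to $\kappa w^k+\sqrt{-1}$.

Since $k+2\ell\leq N$, the polynomial
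\[
p(w,z):=p_1(w,z)+\sum_{m<k}\sigma^{k-m}\gamma_m(z)\,w^m
\]
is admissible. Take $\sigma>0$ small and apply Lemma~\ref{L.local} at the origin, with $d=k$. We find that every $p(\cdot,z_i)$ is generic, and that the partitions of the slots are as follows (the lower floors are determined by symmetry).
\begin{itemize}
\item On the $\ell$ highest and the $\ell$ lowest floors, the active slots are partitioned as in the given tower. On the $N-2\ell$ middle floors they are singletons.
\item The idle slots are singletons, with two exceptions. On the top floor, those of $\Omega_1,\dots,\Omega_\nu$ belong to the block of $\Omega_0$. On the bottom floor, those of $-\Omega_1,\dots,-\Omega_\nu$ belong to the block of $-\Omega_0$.
\end{itemize}

By Lemma~\ref{L.glue}, we only have to compare the link of this large tower with that of the given one. For each slot, its slot arcs and the arcs in its two pages form a simple closed curve. This curve lies on the boundary of the wedge of $\{\rho\geq1\}$ between the two pages, so it bounds a disk in that wedge. We choose these disks symmetrically. Together with the convex hulls of the blocks, they form a symmetric surface bounded by the link.

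The disk of an idle slot, with the hulls of its singletons, is a disk attached to the rest of the surface along a single arc, on the top or the bottom floor. Removing all these disks, and shrinking the two exceptional hulls to the hulls of their active arcs, changes the boundary by a symmetric isotopy. Only the active slots are left. Across the middle floors each of them carries a strand that zigzags between its two pages. Since $N-2\ell$ is even, the strand enters and leaves in the same page, and we can straighten it. After adjusting angles and heights, we obtain the link of the given tower. This proves Lemma~\ref{L.analysis}.

\section{Proof of Lemma~\ref{L.tower}}\label{S.tower}

Let $k:=16m$ and $\ell:=6t+2$. Number the wings from $1$ to $k$, and slit the wall between the last and the first. Give type B to both pages of each even wing, and type A to both pages of each odd wing. This is consistent with (a) because $k/2$ is even.

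By rotating an arc of the tower from one page of a wing to the other we obtain a \emph{band}. Each wing arc of each floor is the end of exactly one band. If we choose, symmetrically, a noncrossing partition of the wing arcs on each floor, then all the bands and the convex hulls of the blocks form a surface bounded by the link of the tower. We will first build $T\cup-T$ with some of the bands, and then absorb the others.

Group the upper $\ell$ floors into $3t+1$ consecutive pairs, which we call \emph{storeys}. As $\ell$ is even, the bands that enter a storey from below or leave it from above lie in even wings. Those that connect its two floors lie in odd wings.

\subsection*{The basic move}
Let $X$, $I$ and $O$ be sets of even wings numbered at most $10m$, with $X\cap(I\cup O)=\emptyset$ and $|O|\leq m$. Let $F$ be a planar tangle with bottom ends $I$ and top ends $O$. We claim that one storey suffices to realize $F$ in front of vertical ribbons at $X$.

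Choose a set $O'$ of $|O|$ odd wings numbered above $10m+1$, and let $o\mapsto o'$ be the order-reversing bijection from $O$ to $O'$. On the lower floor, take the blocks of $F$ with each $o\in O$ replaced by $o'$. On the upper floor, take the blocks $\{o,o'\}$. On both floors, add the blocks $\{j,j+1\}$ for $j\in X$. These partitions are noncrossing. We use the bands that end at the wing arcs just listed.

To identify this surface, let $J$ be an interval of values of $\theta$ that covers the wings up to $10m+1$, and let $J'$ be a disjoint interval that covers $O'$. Let $H$ be a half-annulus in the $(\theta,y)$ half-plane that joins $J$ to $J'$. Consider the sheet formed by five successive pieces: the wall over $J$ below the storey, the copy of $H$ in the lower floor, the wall over $J'$ between the floors, the copy of $H$ in the upper floor, and the wall over $J$ above the storey. Our surface, except for the ribbons at $X$, is a copy of $F$ drawn on this sheet.

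The sheet is a vertical strip from which a tongue has been pulled out, the faces of the tongue being the two copies of $H$. In the same way, the ribbon at $j\in X$ is a vertical ribbon with a small tongue reaching to the wing $j+1$. Retract first the small tongues, which leaves untwisted vertical ribbons on the wall. Then retract the large tongue along $H$, until it is a small bump in front of these ribbons. This proves the claim.

\subsection*{Construction of the tangle}
Let $a\leq m$ be the number of ends of $T$. Among the bands that cross $\{z=0\}$, we use those in the wings $2,4,\dots,a$ and $8m+2,8m+4,\dots,8m+a$. They form a symmetric set. A basic move with $X=\emptyset$ brings them to the wings $2,4,\dots,2a$.

Next we realize each slab in three storeys, with its ends in even wings numbered at most $2m$. Let $F$ and $F'$ be its front and back planar tangles.
\begin{enumerate}
\item Move the bottom ends of $F$, by parallel ribbons, to even wings in $(2m,4m]$. Here $X$ is the set of bottom ends of $F'$.
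\item Perform $F'$, taking as $X$ the ribbons that we have just moved.
\item Perform $F$, from these ribbons to its top ends. Here $X$ is the set of top ends of $F'$.
\end{enumerate}
In the second step the two parts lie side by side, so it does not matter which is in front. The product of the three moves is therefore $F$ in front of $F'$. In this way we build $T$ in the upper half. With the antipodal choices in the lower half, we obtain $T\cup-T$ as a union of bands and convex hulls.

\subsection*{The unused bands}
Suppose that some band has not been used. At least one band has been used, and any two consecutive floors are joined by a band. Hence some floor has both used and unused wing arcs, and so it has an unused arc next to a used one. Add the unused arc to the block of its neighbor, add its band to the surface, and make the other end of this band a singleton. The partitions remain noncrossing. The surface changes by the addition of a disk along one arc of its boundary, so the boundary changes by an isotopy.

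The antipodal band is also unused, and it is a different band because it lies in the opposite wing. Adding it at the same time, we keep the isotopy symmetric. After finitely many steps all the bands are used, and the boundary is the link of a tower. This proves Lemma~\ref{L.tower}.

\section{Proof of Lemmas~\ref{L.seifert} and~\ref{L.compress}}\label{S.seifert}

\begin{proof}[Proof of Lemma~\ref{L.seifert}]
Smooth all the crossings according to the orientation, and thicken each of the resulting Seifert circles to a thin annulus on its left. We call the new boundary curve of an annulus its \emph{shadow}.

Near a former crossing there are two parallel arcs of Seifert circles. Draw them pointing upwards, with $\alpha$ on the left and $\beta$ on the right. Attach a flat band that starts at $\alpha$, passes in front of the annulus of $\beta$, makes a U-turn, and ends on $\beta$ from the right. Let us follow the boundary, ignoring the shadows, when the U-turn is made upwards. The strand that enters along $\alpha$ passes over $\beta$, follows the outer side of the turn, and leaves along $\beta$. The strand that enters along $\beta$ passes under the band, follows the inner side of the turn, crosses over itself, and leaves along $\alpha$. Once the curl is removed, this is a single crossing. A U-turn downwards gives the opposite crossing. With the right choice at each crossing, the boundary of the surface consists of the given link and the shadows.

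The shadows are disjoint circles in the plane of the annuli, and the link lies in this plane or in front of it. So the shadows bound disjoint disks behind the plane. Now remove from each annulus a short transverse rectangle, away from the bands and from the line $\{z=0\}$. This replaces the link by its band sum with the shadows. Each rectangle, together with the disk of its shadow, is a disk that meets the link only along an arc of its boundary. Hence the band sum is isotopic to the link, and we have the desired flat tangle.

If $a=0$, the diagram has two trivalent vertices and one crossing for each original crossing, and two univalent vertices for each Seifert circle. There are at most $2n$ Seifert circles, which gives the bound $7n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L.compress}]
We first line up the vertices and crossings. Regard the diagram as a plane graph with at most $r$ nodes of degree at most $4$. We may assume that it is connected, since otherwise we can line up its components one after another. The boundary of a thin neighborhood of a spanning tree is a simple closed curve that crosses each of the other edges twice. Declare these intersections to be bivalent nodes, and push the curve so that it touches each original node once. Then send a point of the curve to infinity, which does not change the type of the boundary link. We obtain a diagram with at most $5r$ nodes, all on a straight line, whose edges are disjoint arcs in the two half-planes that the line bounds.

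Lay the surface in a horizontal plane, with this line as $\{y=y_0\}$ and with the edges thickened to half-annuli, which we call \emph{arches}. The front arches lie in $\{y\geq y_0\}$ and the back arches lie in $\{y\leq y_0\}$. We can arrange that their feet are pairwise disjoint intervals of the line. Now push a neighborhood of each node downwards. The feet are drawn out into vertical ribbons in the plane $\{y=y_0\}$, the \emph{legs}. Below them is a row of small surfaces, the \emph{pieces}, one for each node.

The surface is oriented by its original upper side. The legs of the front arches show one side to the viewer, and those of the back arches show the other. Give each back arch, together with its two legs, half a turn about its core. This leaves the arch unchanged as a set and creates a half twist at the bottom of each leg, which we include in the adjacent piece. All the legs now show the same side.

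Each piece is then isotopic, keeping its ends fixed, to a flat tangle. Indeed, we can shrink it to a neighborhood of a graph, turn the vertices so that they show that same side, and replace the full twists that remain in the edges by curls. Only finitely many pieces can occur, independently of the diagram. Therefore each of them is a product of a bounded number of slabs of bounded width.

The pieces and the arches are the vertices and the edges of a planar graph with degrees at most $4$. We claim that the $s$ vertices of such a graph can be ordered so that at most $C\sqrt s$ edges leave any initial segment. This is a known bound for the cutwidth~\cite{DV03}, and the argument is short. By the theorem of Lipton and Tarjan~\cite{LT79}, the vertices can be split into sets $V_1,V_0,V_2$ with $|V_0|\leq\sqrt{8s}$, $|V_1|,|V_2|\leq2s/3$ and no edges between $V_1$ and $V_2$. List them in this order, ordering $V_1$ and $V_2$ recursively. The largest number $W(s)$ of edges that leave an initial segment satisfies
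\[
W(s)\leq W(\lfloor 2s/3\rfloor)+4\sqrt{8s}\,,
\]
and the claim follows.

Cut the ordered list of pieces into $O(\sqrt r)$ consecutive batches of $O(\sqrt r)$ pieces each. Different pieces and arches have disjoint projections to the horizontal plane, except at the feet. So we can slide them vertically and independently, stretching the legs, as long as each arch stays above its own pieces. Put the $j$th batch at height $j$. Between heights $j$ and $j+1$, put first the front arches and then the back arches whose later piece belongs to the $j$th batch.

The pieces of one batch, with the legs that pass between them, lie side by side and form a product of a bounded number of slabs. The front arches at a given height, once tilted upwards, form a planar tangle in front of the remaining legs, so they give one slab. The back arches give another. At any height there are $O(\sqrt r)$ ribbons coming from earlier batches, by the choice of the order, and $O(\sqrt r)$ coming from the current one. Altogether we have $O(\sqrt r)$ slabs of width $O(\sqrt r)$.
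\end{proof}

\section{A remark about the sharpness of the energy bound}\label{S.lower}

The second part of Theorem~\ref{T.energy} follows from a counting argument of a kind that goes back to Warren~\cite{Wa68}.

\begin{lemma}\label{L.count}
For $N\geq2$, at most $\exp(CN^2\log N)$ knot types occur as regular nodal components of eigenfunctions of degree $N$. Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
It is enough to count the components contained in an open ball $B$ centered at the origin, provided that the bound does not depend on the radius. Identify $\cE_N$ with $\RR^D$, where $D=(N+1)(N+2)$. Let $Z$ be the closed set of those $P=u+iv$ that have either a zero in $\overline B$ with $\nabla u\times\nabla v=0$, or a zero on $\pd B$ with $x\cdot(\nabla u\times\nabla v)=0$.

The set $Z$ has measure zero. Indeed, $\cE_N$ contains the rotations of $w^N$, so evaluation at any $x\neq0$ maps it onto $\CC$, and Sard's theorem applies in $\RR^3\setminus\{0\}$ and on $\pd B$. To handle the origin we use the rotations of $H_N(z)$. They show that $P(0)$ can be any complex number if $N$ is even, and that $\nabla P(0)$ can be any complex vector if $N$ is odd.

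A regular compact component persists under small perturbations, so we only need to consider $P\notin Z$. On each connected component of $\RR^D\setminus Z$, the isotopy type of $P^{-1}(0)\cap\overline B$ is constant. By Milnor's bound~\cite{Mi64}, this set contains at most $CN^3$ closed curves. It remains to count the components of $\RR^D\setminus Z$.

The set $Z$ is the projection of a subset of $\RR^D\times\RR^3$ defined by a bounded number of polynomials of degree $O(N)$. We eliminate the three variables by cylindrical algebraic decomposition~\cite[Chapters 5 and 11]{BPR}. Each elimination increases the number and the degrees of the polynomials at most polynomially, with bounds that do not depend on $D$. Multiplying the nonzero polynomials so obtained, we get a polynomial $S\neq0$ on $\RR^D$, of degree at most $N^C$, such that each component of $\{S\neq0\}$ is either contained in $Z$ or disjoint from it. Since $Z$ has empty interior, the first case does not occur. Hence $\RR^D\setminus Z$ has no more components than $\{S\neq0\}$, and the latter has at most $(C\deg S)^D$ components~\cite{Wa68}. The lemma follows.
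\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.energy}(ii)]
Eigenfunctions of degree $0$ or $1$ have no compact nodal components. If $c$ is small and $n$ is large, Lemma~\ref{L.count} shows that fewer than $2^{n/2}$ knot types occur in degrees $N\leq c\sqrt{n/\log n}$. By a theorem of Ernst and Sumners~\cite{ES87}, the number of two-bridge knots with crossing number $n$ is at least a positive constant times $2^n$. So all but an exponentially small fraction of them require a larger degree.
\end{proof}

\end{document}
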